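\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\rd}{\mathrm d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\ddb}{\tfrac i2\partial\bar\partial}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\title{The spectrum of Calabi--Yau metrics on $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

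\begin{document}

\begin{abstract}
We study the complete Calabi--Yau metrics on $\C^n$ with singular tangent
cone at infinity found by Li, Conlon--Rochon and Sz\'ekelyhidi. We prove that
their Hodge Laplacian has purely absolutely continuous positive spectrum in
every degree. In particular, they carry no $L^2$ eigenforms with non-zero
eigenvalue, which answers a question of Acharya--Cabrera--Corbo--Lotay. The
main step is to show that the moment map of a certain Killing field is
uniformly convex at infinity.
\end{abstract}

\maketitle

\section{Introduction}

By classical work of Rellich and Kato~\cite{Kato}, the Laplacian on Euclidean
space has no positive eigenvalues, and suitably decaying potentials do not
create any. Donnelly~\cite{Don} and Ito--Skibsted~\cite{IS}, among others,
extended this to manifolds with well-behaved exhaustion functions. A sign
condition on the curvature cannot replace such hypotheses: embedded
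eigenvalues occur even under non-negative sectional curvature~\cite{Emb}.

Our concern is with complete Ricci-flat manifolds of special holonomy, on
which $L^2$ eigenforms are interpreted as massive Kaluza--Klein states.
Acharya--Cabrera--Corbo--Lotay~\cite{ACCL} recently showed that asymptotically
conical manifolds have no $L^2$ eigenforms with non-zero eigenvalue. They
asked~\cite[Section~1.2]{ACCL} whether this remains true for the Calabi--Yau
metrics of Li~\cite{Li}, Conlon--Rochon~\cite{CR} and
Sz\'ekelyhidi~\cite{Sz}. These have Euclidean volume growth but are not
asymptotically conical, so the scattering calculus does not apply to them.

We briefly describe these metrics. Let $n\geq3$, and let $f$ be a polynomial
on $\C^n$ whose only critical point is the origin. Suppose that $f$ is
homogeneous of degree $\ell$ for weights $w_1,\ldots,w_n>0$, and denote by
$\xi$ the real vector field generating the dilations
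$s\cdot x:=(s^{w_1}x_1,\ldots,s^{w_n}x_n)$. Set $V_t:=f^{-1}(t)$. Suppose that
$V_0$ carries a Calabi--Yau cone metric with these dilations. This forces
$\ell>2$. We think of $z:=f$ as a fibration $\C^n\to\C$. The metrics in
question are modelled on the Euclidean metric along the base and on
asymptotically conical Calabi--Yau metrics along the fibres. Their tangent cone
at infinity is $\C\times V_0$. Near its singular locus, at distance $\rho$ from
the origin, the curvature is of order $\rho^{-2/\ell}$. It thus decays more
slowly than $1/\rho$. We call these metrics \emph{standard}; see
Definition~\ref{def:std}, Theorem~\ref{thm:sz} and Remark~\ref{rmk:unique}.

\begin{theorem}\label{thm:a}
Let $g$ be a standard Calabi--Yau metric on $\C^n$ and let $0\leq p\leq2n$.
The Hodge Laplacian on $L^2$ $p$--forms has spectrum $[0,\infty)$ and is purely
absolutely continuous on $(0,\infty)$. In particular, every $L^2$ eigenform is
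harmonic.
\end{theorem}

\begin{remark}
The K\"ahler form has a primitive of linear growth by
Proposition~\ref{prop:chart}. A theorem of Jost--Zuo (see~\cite{Hit}) therefore
excludes $L^2$ harmonic forms of degree $p\neq n$, and in those degrees the
whole spectrum is absolutely continuous. We make no claim about $L^2$ harmonic
$n$--forms.
\end{remark}

\begin{remark}
Except for the absence of negative spectrum, the proof also applies to the
Lichnerowicz Laplacian and, more generally, to $\nabla^*\nabla+Q$ on any tensor
or spinor bundle, with $Q$ a symmetric endomorphism given by a universal linear
expression in the curvature.
\end{remark}

Theorem~\ref{thm:a} is a consequence of the following geometric statement.
Denote by $\beta:=z^*g_\C$ the pullback of the Euclidean metric of the base.

\begin{theorem}\label{thm:b}
Let $g$ be a standard Calabi--Yau metric with K\"ahler potential $\Phi$ as in
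Definition~\ref{def:std}. Then $\mu:=\frac14\xi\Phi$ is proper and bounded
below, $\nabla\mu=\xi$, and
\[
  \Hess\mu=g+(\ell-1)\beta+o(1)\quad\text{at infinity}.
\]
In particular, $\mu$ is uniformly convex outside a compact set.
\end{theorem}

The function $\mu$ is not asymptotic to a multiple of the squared distance.
It comes from the homotheties of the family of fibres, which act on the base
with weight $\ell$ instead of weight one.

Theorem~\ref{thm:b} does not follow by differentiating the known asymptotics.
Near the singular locus these control derivatives at the scale $\rho^{1/\ell}$
of the fibres, whereas $\xi$ has length about $\rho$. Differentiating along
$\xi$ hence loses a factor $\rho^{1-1/\ell}$. We recover this factor from two
facts: $\xi\Phi$ has constant Laplacian, and the region where the loss occurs
has codimension at least four.

Once $\mu$ is available, we use the commutator methods of Mourre~\cite{Mou}
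and Froese--Herbst~\cite{FH}. For scalar operators, the exclusion of
eigenvalues by means of a convex function is due to Ito--Skibsted~\cite{IS}.
We prove the version for vector bundles that we need. The symmetry generated by
$\xi$ is essential to our argument, which does not treat later examples on
other affine varieties, such as those in~\cite{CCR}.

Section~\ref{sec:review} recalls the metrics. In Section~\ref{sec:model} we
compare them with products $\C\times V_t$. Theorem~\ref{thm:b} is proved in
Section~\ref{sec:convex} and Theorem~\ref{thm:a} in Section~\ref{sec:spec},
using a general criterion established in the Appendix. Section~\ref{sec:ex}
lists examples.

\section{Review of Calabi--Yau metrics on $\C^n$}\label{sec:review}

We follow Sz\'ekelyhidi~\cite[Sections~2 and~3]{Sz}. For $\tau\in\C$ set
$e^\tau\cdot x:=(e^{w_1\tau}x_1,\ldots,e^{w_n\tau}x_n)$. This action is
generated by $\xi$ and $J\xi$. The cone metric on $V_0$ has K\"ahler form
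$\ddb r^2$, and its existence implies
\begin{equation}\label{eq:weights}
  \textstyle\sum_jw_j=\ell+n-1\quad\text{and}\quad\ell>2.
\end{equation}
Extend $r$ to a smooth positive function on $\C^n\setminus\{0\}$ with
$\xi r=r$ and $(J\xi)r=0$. Set $\rho^2:=|z|^2+r^2$. By homogeneity
$|z|\lesssim r^\ell$. Hence
\begin{equation}\label{eq:rrho}
  \rho^{1/\ell}\lesssim r\leq\rho\quad\text{for }\rho\geq1.
\end{equation}

Near each point of $\C^n\setminus\{0\}$ there are holomorphic coordinates
$(t,y)\in\C\times\C^{n-1}$ with $t=f$ and
\[
  \rd t\wedge\rd y_1\wedge\cdots\wedge\rd y_{n-1}
  =\rd x_1\wedge\cdots\wedge\rd x_n.
\]
We call such coordinates \emph{unimodular}. There is a constant $\kappa>0$ such
that $r^2|_{V_0}$ solves
\begin{equation}\label{eq:fibre}
  \det\bigl(\partial_{y_j}\partial_{\bar y_k}u\bigr)=\kappa
\end{equation}
in all unimodular coordinates.

\begin{theorem}[Conlon--Hein~\cite{CH}; see also {\cite[Section~2]{Sz}}]
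\label{thm:ch}
There are $c\in(2,\ell)$ and a strictly plurisubharmonic solution $\varphi$ of
\eqref{eq:fibre} on $V_1$, invariant under those $e^\tau$ which preserve $V_1$,
such that $\ddb\varphi$ is asymptotically conical with cone $V_0$ and
\[
  \nabla^k(\varphi-r^2)=O(r^{2-c-k})\quad\text{for all }k\geq0.
\]
\end{theorem}

Here one can take $c>2$ because $V_1$ approaches $V_0$ at rate $\ell>2$ and has
real dimension at least four. Define $\Psi$ on $\C^n\setminus\{0\}$ by
\[
  \Psi(e^\tau\cdot x):=e^{2\Re\tau}\varphi(x)\quad\text{for }x\in V_1,
  \qquad\Psi:=r^2\quad\text{on }V_0.
\]
Away from $V_0$ this function is smooth, with $\xi\Psi=2\Psi$ and
$(J\xi)\Psi=0$. By Theorem~\ref{thm:ch} and scaling,
\begin{equation}\label{eq:Psi}
  |\Psi-r^2|\lesssim|z|^{c/\ell}r^{2-c}\lesssim|z|^{2/\ell}.
\end{equation}

\begin{prop}\label{prop:Psi}
On a relatively compact polydisc in a unimodular chart, the functions
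$\Psi_t:=\Psi(t,\cdot\,)$ are plurisubharmonic solutions of \eqref{eq:fibre},
bounded in $C^\infty$ uniformly in $t$. Moreover,
\begin{equation}\label{eq:holder}
  |t|\,|\nabla_t\Psi|\lesssim|t|^{c/\ell}\quad(t\neq0)
  \qquad\text{and}\qquad
  |\Psi_t-\Psi_{t'}|\lesssim|t-t'|^{c/\ell}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:weights}, $e^\tau$ scales the holomorphic volume forms of the
fibres by $e^{(n-1)\tau}$. Therefore every $\Psi_t$ solves \eqref{eq:fibre}.
Set $\Upsilon:=\Psi-r^2$. Rescaling Theorem~\ref{thm:ch} gives
$\nabla_y^k\Upsilon=O(|t|^{c/\ell})$ for all $k\geq0$, and hence the bound in
$C^\infty$. We have $\xi\Upsilon=2\Upsilon$ and $(J\xi)\Upsilon=0$, while
$\xi t=\ell t$ and $(J\xi)t=i\ell t$. It follows that
\[
  |t|\,|\nabla_t\Upsilon|\lesssim|\Upsilon|+|\nabla_y\Upsilon|
  \lesssim|t|^{c/\ell}.
\]
For the H\"older estimate, use the bound on $|\Upsilon|$ if
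$|t-t'|\geq|t|/2$ and the bound on $|\nabla_t\Upsilon|$ otherwise. The smooth
function $r^2$ satisfies both estimates because $c<\ell$.
\end{proof}

\begin{definition}\label{def:std}
A K\"ahler metric $g$ on $\C^n$ is called a \emph{standard Calabi--Yau metric}
if its K\"ahler form is $\omega=\ddb\Phi$, where
\begin{equation}\label{eq:std}
  \det\bigl(\partial_{x_j}\partial_{\bar x_k}\Phi\bigr)=\kappa
  \quad\text{and}\quad
  \Phi=|z|^2+\Psi+O(\rho^\delta)\ \text{ as }\rho\to\infty
\end{equation}
for some $\delta\in(0,2/\ell)$.
\end{definition}

\begin{theorem}[Sz\'ekelyhidi~{\cite[Theorem~1, Sections~3 and~7]{Sz}}]
\label{thm:sz}
For every $f$ as above there is a standard Calabi--Yau metric on $\C^n$.
\end{theorem}

Let us explain how \eqref{eq:std} is read off from~\cite{Sz}. The approximate
potential used there is $|z|^2+r^2+\gamma\cdot(\Psi-r^2)$, where $\gamma$ cuts
off at $r\sim\rho^\alpha$ for some $\alpha\in(1/\ell,1)$. By \eqref{eq:Psi} it
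differs from $|z|^2+\Psi$ by $O(\rho^{2/\ell-(c-2)(\alpha-1/\ell)})$. It is
corrected first by a function of size $O(\rho^{\delta_0}(r/\rho)^{\tau_0})$,
with $\delta_0<2/\ell$ and $\tau_0<0$ close to zero, and then by a bounded
function. By \eqref{eq:rrho} each of these terms is $O(\rho^\delta)$ for some
$\delta<2/\ell$.

\begin{remark}\label{rmk:unique}
Chiu--Sz\'ekelyhidi~\cite{CS} proved the following. If $\omega$ is a complete
$\partial\bar\partial$--exact Calabi--Yau metric with Euclidean volume growth,
and $\omega+i\partial\bar\partial u$ is a K\"ahler metric with the same volume
form and $|u|\lesssim(1+\dist)^{2-\epsilon}$, then $\partial\bar\partial u=0$.
Thus every plurisubharmonic solution of the equation in \eqref{eq:std} with
$\Phi=\rho^2+O(\rho^{2-\epsilon})$ defines the standard metric. The
constructions of Li~\cite{Li} and Conlon--Rochon~\cite{CR} produce potentials
of this form, so their metrics are standard as well.
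\end{remark}

\section{The product model $\C\times V_t$}\label{sec:model}

From now on $g$ is a standard Calabi--Yau metric. We will increase $\delta$
finitely many times, always keeping $\delta<2/\ell$. Set
\[
  \eta:=\rho^\delta r^{-2}.
\]
By \eqref{eq:rrho}, $r\to\infty$ and $\eta\to0$ as $\rho\to\infty$. All
estimates below are asserted outside a sufficiently large compact set.

Cover the compact set $\{r=1\}$ by finitely many unimodular charts. Given a
point $p$, set
\[
  K:=r(p),\qquad t_p:=K^{-\ell}z(p),\qquad\epsilon:=K^{1-\ell}.
\]
Near $p$ we use the coordinates
\[
  \zeta:=\frac{z(x)-z(p)}K\quad\text{and}\quad y:=y(K^{-1}\cdot x).
\]
The point $K^{-1}\cdot x$ has unimodular coordinates $(t_p+\epsilon\zeta,y)$.
Therefore $(\zeta,y)$ is a holomorphic chart on a ball $\mathbb B$ centred at
$p$ whose radius is independent of $p$. On $\mathbb B$ we have $r\asymp K$ and
$\rho\asymp\rho(p)$. By \eqref{eq:weights},
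\begin{equation}\label{eq:volform}
  \rd x_1\wedge\cdots\wedge\rd x_n
  =K^n\,\rd\zeta\wedge\rd y_1\wedge\cdots\wedge\rd y_{n-1}.
\end{equation}
We increase $\delta$ so that $\delta\geq2-c(\ell-1)/\ell$. This is possible
because $c>2$. Since $K\leq\rho$, we then have
\begin{equation}\label{eq:eps}
  \epsilon^{c/\ell}\leq\eta(p).
\end{equation}

\begin{prop}\label{prop:chart}
In each of these charts,
\[
  \Phi=|z|^2+K^2\bigl(\Psi_{t_p}(y)+v\bigr)
  \quad\text{with}\quad
  \|v\|_{C^k(\frac12\mathbb B)}\leq C_k\,\eta(p)\ \text{ for all }k\geq0.
\]
The constants $C_k$ do not depend on $p$.
\end{prop}

\begin{proof}
The formula defines a smooth function $v$, and
\[
  v=K^{-2}(\Phi-|z|^2-\Psi)+\Psi_{t_p+\epsilon\zeta}(y)-\Psi_{t_p}(y).
\]
Hence $|v|\lesssim\eta(p)$ by \eqref{eq:std}, \eqref{eq:holder} and
\eqref{eq:eps}. Set $U:=|\zeta|^2+\Psi_{t_p}(y)$. The function $U+v$ differs
from $K^{-2}\Phi$ by a pluriharmonic function. By \eqref{eq:volform} and
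Proposition~\ref{prop:Psi}, both $U$ and $U+v$ are plurisubharmonic and have
complex Hessian of determinant $\kappa$. The functions $U$ are bounded in
$C^\infty$ and are therefore uniformly strictly plurisubharmonic.

Savin's theorem~\cite[Theorem~1.1]{Sav} concerns degenerate elliptic equations
which are solved by zero and are smooth and uniformly elliptic near zero. It
states that solutions which are sufficiently small in $C^0$ are small in
$C^{2,\alpha}$ in the interior. We apply it to the equation for $v$, writing
the determinant as the product of the positive parts of the eigenvalues. Since
$\eta(p)\to0$, it shows that $v$ is small in $C^{2,\alpha}(\frac34\mathbb B)$.
The difference of the equations for $U+v$ and $U$ is then a homogeneous linear
equation for $v$, uniformly elliptic and with coefficients bounded in
$C^\alpha$. Schauder estimates and bootstrapping finish the proof.
\end{proof}

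Thus $K^{-2}g$ agrees with the product metric on $\C\times V_{t_p}$ up to
$O(\eta)$ in every $C^k$. For a tensor $T$, we write $T=\cO(\rho^ar^b)$ if
$|\nabla^kT|\lesssim\rho^ar^{b-k}$ for every $k\geq0$. We obtain
\begin{equation}\label{eq:basic}
\begin{gathered}
  \Rm=\cO(r^{-2}),\qquad\beta=\cO(1),\qquad
  |\nabla z|+|\nabla r|\lesssim1,\qquad|\xi|\lesssim\rho,\\
  \tr\beta=2+\cO(\eta),\qquad|\beta|^2=2+\cO(\eta).
\end{gathered}
\end{equation}
For the bound on $\xi$, note that $\xi\zeta=\ell z/K$ and that $\xi y$ is
bounded.

In particular, $g$ is complete and $\rho\lesssim1+\dist(0,\cdot\,)$. A point
$p\in V_0$ is at distance $O(r(p))$ from the origin, as one sees by following
the flow of $-\xi$. The chart around $p$ has diameter $O(r(p))$ and volume
$\gtrsim r(p)^{2n}$. Thus $g$ has Euclidean volume growth. Since $g$ is
Ricci-flat, all balls satisfy $\vol B(p,s)\asymp s^{2n}$.

\section{Convexity of the moment map}\label{sec:convex}

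In this section $\Delta=\tr\Hess$ on functions. For a real function $u$ we
denote by $[u]$ the symmetric tensor $(\ddb u)(\cdot\,,J\cdot\,)$. Thus
\[
  [\Phi]=g,\qquad[\,|z|^2]=\beta,\qquad\tr[u]=\tfrac12\Delta u.
\]
Because $\xi$ is holomorphic, $\cL_\xi[u]=[\xi u]$, and likewise for $J\xi$.
Define
\begin{equation}\label{eq:psi}
  \psi:=(\xi-2)(\Phi-|z|^2)=\xi\Phi-2\Phi-2(\ell-1)|z|^2.
\end{equation}
This function would vanish if the error term in \eqref{eq:std} were absent.
The central estimate of this article says that $\psi$ is essentially no larger
than that error term.

\begin{prop}\label{prop:key}
We have $(J\xi)\Phi=0$. After increasing $\delta$, we also have
$\psi=\cO(\rho^\delta)$ and $\xi\psi=\cO(\rho^\delta)$.
\end{prop}

We first deduce Theorem~\ref{thm:b}.

\begin{proof}[Proof of Theorem~\ref{thm:b} assuming
Proposition~\ref{prop:key}]
Write $\omega=\frac14\rd\lambda$ with $\lambda:=-\rd\Phi\circ J$. Since
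$(J\xi)\Phi=0$, we have $\cL_{J\xi}\lambda=0$. Cartan's formula gives
\[
  g(\xi,\cdot\,)=-i_{J\xi}\omega=\tfrac14\rd\bigl(\lambda(J\xi)\bigr)=\rd\mu.
\]
Consequently,
\begin{equation}\label{eq:h}
  h:=\Hess\mu=\tfrac12\cL_\xi g=\tfrac12[\xi\Phi]=g+(\ell-1)\beta+\cO(\eta).
\end{equation}
Finally, \eqref{eq:Psi}, \eqref{eq:std} and \eqref{eq:psi} yield
\begin{equation}\label{eq:mu}
  2\mu=\ell|z|^2+r^2+o(\rho^2),
\end{equation}
so $\mu$ is proper and bounded below.
\end{proof}

The following lemma removes the factor $\rho/r$ lost by differentiating along
$\xi$.

\begin{lemma}\label{lem:improve}
If $u\in C^\infty(\C^n)$ satisfies $|u|\lesssim\rho^{1+\delta}/r$ and
$\Delta u=\cO(\eta)$, then $u=\cO(\rho^{\delta'})$ for every $\delta'>\delta$.
\end{lemma}

\begin{proof}
Let $R:=\rho(p)$ be large. Fix a small constant $a>0$ and set $B:=B(p,aR)$, so
that $\rho\asymp R$ on $B$. We claim that
\begin{equation}\label{eq:morrey}
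  \int_{B(p,s)}r^{-2}\lesssim\frac{s^{2n}}{(s+r(p))^2}
  \quad\text{for }0<s\leq aR.
\end{equation}
If $s\leq a\,r(p)$, then $r\asymp r(p)$ on $B(p,s)$ and the claim is clear.
Otherwise $B(p,s)$ is contained in $\{|z-z(p)|\leq Cs,\ r\leq Cs\}$ by
\eqref{eq:basic}. The volume form of $g$ is the product of the area form in $z$
and the volume form of $(V_z,\ddb\Psi)$. By Theorem~\ref{thm:ch} and scaling,
\[
  \vol\bigl(V_z\cap\{r\leq S\}\bigr)\lesssim S^{2n-2}
\]
uniformly in $z$ and $S$. As $n\geq3$, a dyadic summation shows that the
integral of $r^{-2}$ over $V_z\cap\{r\leq Cs\}$ is $O(s^{2n-4})$. Integrating
over $z$ proves \eqref{eq:morrey}.

By Li--Yau~\cite{LY}, the positive Green function satisfies
$G\lesssim\dist^{2-2n}$. Set $N:=\int_BG(\cdot\,,q)\,|\Delta u(q)|\,\rd q$.
Summing \eqref{eq:morrey} over dyadic radii gives
\[
  N(p)\lesssim R^\delta\sum_{s=2^{-j}aR,\ j\geq0}\frac{s^2}{(s+r(p))^2}
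  \lesssim R^\delta\log R.
\]
On $B$ the function $|u|-N$ is subharmonic and bounded above by $|u|$. We apply
the mean value inequality of Li--Schoen~\cite{LS} to its positive part and then
use \eqref{eq:morrey} once more:
\[
  |u(p)|-N(p)\lesssim\frac1{\vol B}\int_B|u|
  \lesssim R^{1+\delta}\Bigl(\frac1{\vol B}\int_Br^{-2}\Bigr)^{1/2}
  \lesssim R^\delta.
\]
Thus $|u|\lesssim\rho^\delta\log\rho$. The bounds on the derivatives follow from
Schauder estimates in the charts of Section~\ref{sec:model}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
The proof has three steps.
\setcounter{step}{0}

\begin{step}
We have $|\psi|+|(J\xi)\Phi|\lesssim\rho^{1+\delta}/r$.
\end{step}

We evaluate at the centre $p$ of a chart. By Proposition~\ref{prop:chart},
\[
  \psi=K^2(\xi-2)(\Psi_{t_p}+v)\quad\text{and}\quad
  (J\xi)\Phi=K^2(J\xi)(\Psi_{t_p}+v).
\]
The coordinate components of $\xi$ are $O(\rho/K)$. Hence the terms involving
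$v$ are $O(K^2\eta\rho/K)=O(\rho^{1+\delta}/r)$.

The function $\Psi_{t_p}$ depends only on $y$, whereas the identities
$(\xi-2)\Psi=0$ and $(J\xi)\Psi=0$ also contain a derivative in $t$. Therefore
$(\xi-2)\Psi_{t_p}$ and $(J\xi)\Psi_{t_p}$ are
$O(|t_p|\,|\nabla_t\Psi|)=O(|t_p|^{c/\ell})$ at $p$. (They vanish if $t_p=0$.)
Since $|t_p|\leq\epsilon\rho/K$ and $c<\ell$, \eqref{eq:eps} gives
$|t_p|^{c/\ell}\leq\eta\rho/K$. So these terms obey the same bound.

\begin{step}
We have $(J\xi)\Phi=0$ and, after increasing $\delta$,
$\psi=\cO(\rho^\delta)$.
\end{step}

The volume form of $g$ is a constant multiple of the Euclidean one. By
\eqref{eq:weights}, $\dv\xi=2(\ell+n-1)$ and $\dv J\xi=0$. Since
$\cL_\xi g=[\xi\Phi]$ and $\cL_{J\xi}g=[(J\xi)\Phi]$, this means that
\begin{equation}\label{eq:trace}
  \tr[\xi\Phi]=4(\ell+n-1)\quad\text{and}\quad\Delta\bigl((J\xi)\Phi\bigr)=0.
\end{equation}
It follows from \eqref{eq:psi} and \eqref{eq:basic} that
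\[
  \tr[\psi]=2(\ell-1)(2-\tr\beta)=\cO(\eta).
\]
By Step~1, Lemma~\ref{lem:improve} applies to $\psi$ and to $(J\xi)\Phi$. The
first application gives the estimate on $\psi$. The second shows that
$(J\xi)\Phi$ is a harmonic function of sublinear growth, because $2/\ell<1$. It
is constant by the gradient estimate of Cheng--Yau~\cite{CY}, and it vanishes
at the origin.

\begin{step}
After increasing $\delta$ again, $\xi\psi=\cO(\rho^\delta)$.
\end{step}

Step~2 gives $|\xi\psi|\lesssim\rho^{1+\delta}/r$ and
$[\xi\Phi]=2g+2(\ell-1)\beta+\cO(\eta)$. Differentiating the first identity in
\eqref{eq:trace} along $\xi$, and using \eqref{eq:basic}, we obtain
\[
  \tr[\xi^2\Phi]=\bigl|[\xi\Phi]\bigr|^2=8(n-1+\ell^2)+\cO(\eta).
\]
On the other hand, \eqref{eq:psi} implies
\begin{equation}\label{eq:xi2}
  \xi^2\Phi=4\Phi+4(\ell^2-1)|z|^2+2\psi+\xi\psi,
\end{equation}
so that $\tr[\xi^2\Phi]=8n+8(\ell^2-1)+\tr[\xi\psi]+\cO(\eta)$. Hence
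$\Delta(\xi\psi)=\cO(\eta)$, and Lemma~\ref{lem:improve} applies to $\xi\psi$.
\end{proof}

\begin{remark}
Choose $\mu_0$ so that $\mu$ is strictly convex on $\{\mu>\mu_0\}$. By the
maximum principle, the compact set $\{\mu\leq\mu_0\}$ contains every closed
geodesic and every closed minimal submanifold of positive dimension.
\end{remark}

\section{The spectrum of the Hodge Laplacian}\label{sec:spec}

We derive Theorem~\ref{thm:a} from the following criterion, whose proof is
given in the Appendix. Let $(M,g)$ be a complete, connected, non-compact
Riemannian manifold, and let $\mu$ be a smooth function on $M$ which is proper
and bounded below. Set $\xi:=\nabla\mu$ and $h:=\Hess\mu$, and, outside a
compact set, $b:=\sqrt{2\mu}$. Let $E$ be a Euclidean vector bundle over $M$
with a metric connection of curvature $F$, and let $Q$ be a smooth symmetric
endomorphism of $E$. Consider the following conditions.
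\begin{enumerate}
\item[(A1)] $\dv\xi$ is constant. There is a constant $C_0\geq1$ such that,
  outside a compact set, $C_0^{-1}\leq|\nabla b|\leq C_0$ and
  $C_0^{-1}g\leq h\leq C_0g$.
\item[(A2)] $\liminf_{b\to\infty}\xi\bigl(|\nabla b|^2\bigr)\geq0$.
\item[(A3)] $Q$, $\nabla_\xi Q$ and $F(\cdot\,,\xi)$ tend to zero at infinity.
\item[(A4)] $\nabla_\xi h$, $\nabla_\xi\nabla_\xi Q$ and
  $\nabla_\xi(F(\cdot\,,\xi))$ are bounded.
\end{enumerate}

\begin{theorem}\label{thm:crit}
If \textup{(A1)--(A3)} hold, then $H:=\nabla^*\nabla+Q$ has no positive $L^2$
eigenvalues. If \textup{(A4)} holds as well, then $H$ is purely absolutely
continuous on $(0,\infty)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:a}]
By the Weitzenb\"ock formula the Hodge Laplacian is $\nabla^*\nabla+Q$ on
$E=\Lambda^pT^*M$, with $Q$ and $F$ linear in $\Rm$. We verify (A1)--(A4) for
the function $\mu$ of Theorem~\ref{thm:b}.

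We have $|\xi|^2=\xi\mu=\frac14\xi^2\Phi$ and $\beta(\xi,\xi)=\ell^2|z|^2$.
Hence \eqref{eq:xi2} and \eqref{eq:h} give
\[
  |\xi|^2=\ell^2|z|^2+r^2+o(\rho^2)\quad\text{and}\quad
  h(\xi,\xi)=\ell^3|z|^2+r^2+o(\rho^2).
\]
Together with \eqref{eq:mu}, this shows that $|\nabla b|^2=|\xi|^2/2\mu$ lies
between $1-o(1)$ and $\ell+o(1)$. In view of \eqref{eq:h}, (A1) holds. Moreover,
\[
  \tfrac12\xi\bigl(|\nabla b|^2\bigr)
  =\frac{2\mu\,h(\xi,\xi)-|\xi|^4}{(2\mu)^2}
  =\frac{\ell(\ell-1)^2|z|^2r^2}{(\ell|z|^2+r^2)^2}+o(1),
\]
which proves (A2).

By \eqref{eq:h}, \eqref{eq:xi2} and Proposition~\ref{prop:key}, both
$\cL_\xi g=2h$ and $\cL_\xi^2g=[\xi^2\Phi]$ are $\cO(1)$. On any tensor $T$ we
have $\nabla_\xi T=\cL_\xi T+h*T$, where $*$ denotes a universal contraction.
In particular, $\nabla_\xi h=\cO(1)$. Pull back $g$ by the flow of $\xi$ and
differentiate its curvature tensor once and twice. This gives
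$\cL_\xi\Rm=\cO(r^{-2})$ and $\cL_\xi^2\Rm=\cO(r^{-2})$. Therefore
\[
  Q,\ \nabla_\xi Q,\ \nabla_\xi\nabla_\xi Q=\cO(r^{-2}).
\]
Since $h=\nabla\xi$, the Ricci identity expresses $\Rm(\cdot\,,\cdot\,)\xi$ as
the skew-symmetrisation of $\nabla h$. Both $\nabla h$ and
$\cL_\xi\nabla h=\nabla\cL_\xi h+h*\nabla h$ are $\cO(r^{-1})$. By the
symmetries of $\Rm$, so are $F(\cdot\,,\xi)$ and $\nabla_\xi(F(\cdot\,,\xi))$.
As $r\to\infty$ at infinity, (A3) and (A4) follow.

Theorem~\ref{thm:crit} now gives absolute continuity on $(0,\infty)$. The Hodge
Laplacian is non-negative. By Proposition~\ref{prop:chart}, $(\C^n,g,p)$
converges smoothly to Euclidean space in the pointed sense as $p\to\infty$.
Truncated plane waves therefore provide Weyl sequences for every non-negative
energy, and the spectrum is $[0,\infty)$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
Let $f=x_1^2+\cdots+x_n^2$. Then $V_0$ is the Stenzel cone, the weights are
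$w_j=(n-1)/(n-2)$, and $\ell=2(n-1)/(n-2)$. Sz\'ekelyhidi~\cite{Sz2} proved that
a complete Calabi--Yau metric on $\C^n$ with tangent cone $\C\times V_0$ is
unique up to scaling and isometry. So Theorem~\ref{thm:a} holds for every such
metric. For $n=3$ this is Li's metric. Its curvature decays like $\rho^{-1/2}$
along the singular rays, and the eigenvalues of $\Hess\mu$ tend to
$(1,1,1,1,4,4)$.
\end{example}

\begin{example}
Let $f=x_1^2+x_2^2+x_3^k$ with $k\geq2$. Then $V_0=\C^2/\mathbb Z_k$, the weights
are $(k,k,2)$, and $\ell=2k$. We obtain infinitely many Calabi--Yau metrics on
$\C^3$ to which Theorem~\ref{thm:a} applies. Their curvature decays only like
$\rho^{-1/k}$ along the singular rays.
\end{example}

\begin{example}
Let $f$ be a homogeneous polynomial of degree $m$, with $2\leq m<n$, defining a
smooth K\"ahler--Einstein hypersurface in $\C P^{n-1}$. The Calabi ansatz gives
a cone metric on $V_0$ with $w_j=(n-1)/(n-m)$ and $\ell=m(n-1)/(n-m)$, so that
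Theorems~\ref{thm:a} and~\ref{thm:b} apply.
\end{example}

\appendix
\section{A Rellich-type theorem on vector bundles}

We prove Theorem~\ref{thm:crit}, following the strategy of
Froese--Herbst~\cite{FH}, Ito--Skibsted~\cite{IS} and Mourre~\cite{Mou}. Since
$M$ is complete and $Q$ is bounded, $H$ is essentially self-adjoint on
$C_c^\infty$ and has form domain $W^{1,2}$.

The operator $A:=\nabla_\xi+\frac12\dv\xi$ is formally skew-adjoint on sections
of any bundle with a metric connection. As $\dv\xi$ is constant,
\begin{equation}\label{eq:comm}
  \nabla(Aw)=A(\nabla w)+\nabla_{h(\cdot)}w+F(\cdot\,,\xi)w.
\end{equation}
For a symmetric endomorphism $T$ and $w\in C_c^\infty$, integration by parts
gives
\begin{equation}\label{eq:pot}
  \langle Tw,Aw\rangle_{L^2}=-\tfrac12\langle(\nabla_\xi T)w,w\rangle_{L^2}.
\end{equation}
Consequently,
\begin{equation}\label{eq:virial}
  \langle Hw,Aw\rangle_{L^2}
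  =\int h(\nabla w,\nabla w)+\langle\nabla w,F(\cdot\,,\xi)w\rangle
   -\tfrac12\langle(\nabla_\xi Q)w,w\rangle.
\end{equation}

Fix $\lambda>0$ and set $\sigma:=\frac14C_0^{-7}$ and $D:=b\,\partial_b$. We say
that a smooth function $\theta\colon(0,\infty)\to(0,\infty)$ is \emph{slowly
varying} if
\begin{equation}\label{eq:slow}
  |D\theta|\leq2\theta,\qquad|D^2\theta|\leq12\theta,\qquad
  \theta D\theta\geq-\sigma(\lambda+\theta^2).
\end{equation}

\begin{prop}\label{prop:carleman}
Assume \textup{(A1)--(A3)}. There are constants $b_0,C>0$ with the following
property. If $\theta$ is slowly varying, $\Theta=\Theta(b)$ is a primitive of
$\theta$, and $v\in C_c^\infty(\{b>b_0\},E)$, then
\[
  \|e^\Theta v\|_{L^2}\leq C\,\|b\,e^\Theta(H-\lambda)v\|_{L^2}.
\]
\end{prop}

\begin{proof}
Set $w:=e^\Theta v$ and $\gamma:=\theta/b>0$, so that $\nabla\Theta=\gamma\xi$.
Then
\[
  Pw:=e^\Theta(H-\lambda)v
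  =\bigl(H-\lambda-|\nabla\Theta|^2\bigr)w+(2\gamma A+\xi\gamma)w,
\]
and the last operator in parentheses is skew-adjoint. Write
\[
  X:=\int|\nabla w|^2\quad\text{and}\quad Y:=\int(\lambda+\theta^2)|w|^2.
\]
Below, $o(1)$ denotes quantities which tend to zero as $b_0\to\infty$,
uniformly in $\theta$ and $v$. Pairing $Pw$ with $w$ gives
\begin{equation}\label{eq:one}
  \bigl(C_0^{-2}-o(1)\bigr)Y\leq X+|\langle Pw,w\rangle|.
\end{equation}
Pairing $Pw$ with $Aw$ and using \eqref{eq:pot} gives
\[
  \langle Pw,Aw\rangle=\langle Hw,Aw\rangle+\int2\gamma|Aw|^2
  +\tfrac12\bigl(\xi(|\nabla\Theta|^2)-\xi(\xi\gamma)\bigr)|w|^2.
\]
By \eqref{eq:virial}, (A1) and (A3), the first term on the right is at least
$C_0^{-1}X-o(1)(X+Y)$. Since $\xi b=b|\nabla b|^2$, (A2) and \eqref{eq:slow}
imply
\[
  \tfrac12\xi(|\nabla\Theta|^2)
  =\theta D\theta\,|\nabla b|^4+\tfrac12\theta^2\xi(|\nabla b|^2)
  \geq-\bigl(C_0^4\sigma+o(1)\bigr)(\lambda+\theta^2).
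\]
The function $\xi(|\nabla b|^2)$ is bounded by (A1). Hence
\[
  |\xi(\xi\gamma)|
  =\bigl||\nabla b|^4D^2\gamma+\xi(|\nabla b|^2)D\gamma\bigr|
  \lesssim\theta/b=o(1)(\lambda+\theta^2).
\]
Altogether,
\[
  \langle Pw,Aw\rangle\geq C_0^{-1}X-\tfrac14C_0^{-3}Y-o(1)(X+Y).
\]
Combining this with \eqref{eq:one}, we find for large $b_0$ that
\[
  X+Y\lesssim|\langle Pw,Aw\rangle|+|\langle Pw,w\rangle|
  \lesssim\|bPw\|_{L^2}\,(X+Y)^{1/2}.
\]
The last inequality uses $|Aw|\lesssim b|\nabla w|+|w|$. Since
$Y\geq\lambda\|w\|_{L^2}^2$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
We first exclude eigenvalues and then singular continuous spectrum.
\setcounter{step}{0}

\begin{step}
For every $\alpha>0$ there are slowly varying, integrable functions $\theta_k$
which increase pointwise to $\alpha$ as $k\to\infty$.
\end{step}

For $\nu>0$ and $s:=b/k$ set
\[
  \theta_k:=\bigl(\alpha^{-1}+s^\sigma+\nu s^2\bigr)^{-1}.
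\]
These functions are integrable and increase to $\alpha$. The first two
conditions in \eqref{eq:slow} hold because $1/\theta_k$ is a positive
combination of powers of $b$ with exponents in $[0,2]$. For the third, note
that $s^\sigma\theta_k\leq1$ and $\nu s^2\theta_k\leq1$. With
$a:=(2-3\sigma)/(2-\sigma)\in(0,1)$ we have
\[
  \nu s^2\theta_k^3
  =\nu^{1-a}(\nu s^2\theta_k)^a(s^\sigma\theta_k)^{3-a}\leq\nu^{1-a}.
\]
Therefore
\[
  -\theta_kD\theta_k=\theta_k^3(\sigma s^\sigma+2\nu s^2)
  \leq\sigma\theta_k^2+2\nu^{1-a},
\]
and it suffices to choose $\nu$ so that $2\nu^{1-a}\leq\sigma\lambda$.

\begin{step}
If $u\in L^2$ and $Hu=\lambda u$ with $\lambda>0$, then $u=0$.
\end{step}

The section $u$ is smooth and $\nabla u\in L^2$. Let $\chi$ be a cut-off
function which vanishes for $b\leq b_0+1$ and equals one for $b\geq b_0+2$. Let
$\chi_R$ be a fixed function of $b/R$ which equals one for $b\leq R$ and
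vanishes for $b\geq2R$. By (A1), $|\nabla\chi_R|\lesssim R^{-1}$ and
$|\Delta\chi_R|\lesssim R^{-2}$.

Apply Proposition~\ref{prop:carleman} to $v=\chi_R\chi u$ and
$\Theta_k:=\int_0^b\theta_k$. Since $\Theta_k$ is bounded, the contribution of
$[H,\chi_R]$ to the square of the right-hand side is at most
\[
  C_k\int_{\{R\leq b\leq2R\}}|\nabla u|^2+|u|^2,
\]
which tends to zero as $R\to\infty$. Letting first $R\to\infty$ and then
$k\to\infty$, we obtain by monotone convergence
\[
  \|e^{\alpha b}\chi u\|_{L^2}\leq C\,\|b\,e^{\alpha b}[H,\chi]u\|_{L^2}
  \leq C'e^{\alpha(b_0+2)},
\]
with $C'$ independent of $\alpha$. Letting $\alpha\to\infty$ shows that $u=0$
on $\{b>b_0+2\}$. By Aronszajn's unique continuation theorem~\cite{Aro},
$u$ vanishes identically.

\begin{step}
If \textup{(A4)} holds, then $H$ has no singular continuous spectrum in
$(0,\infty)$.
\end{step}

We use Mourre's theorem in the following form~\cite[Section~7.5]{ABG}. Let $H$
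be semi-bounded with quadratic form $q_0$. Let $U_s$ be a strongly continuous
unitary group which preserves the form domain, and suppose that the first and
second derivatives of $s\mapsto q_0(U_sw)$ are given by forms $q_1(U_sw)$ and
$q_2(U_sw)$ which are bounded on the form domain. If $q_1$, restricted to the
range of the spectral projection $1_I(H)$ of a compact interval $I$, is bounded
below by a positive constant plus a compact operator, then $H$ has no singular
continuous spectrum in the interior of $I$.

We complexify $E$. The vector field $\xi$ is complete by (A1). Parallel
transport along its flow, multiplied by $e^{s\dv\xi/2}$, defines a unitary
group $U_s$ with generator $A$ which preserves $C_c^\infty$. Consider a form
\[
  q(w)=\int T_2(\nabla w,\nabla w)+\Re\langle\nabla w,T_1w\rangle
  +\langle T_0w,w\rangle.
\]
By \eqref{eq:comm} and integration by parts, the derivative of $q(U_sw)$ is
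given by a form of the same type. Its coefficients are linear combinations of
the $\nabla_\xi T_j$ and of contractions of the $T_j$ with $h$ and
$F(\cdot\,,\xi)$. For $q=q_0$ the result $q_1$ is twice the real part of the
right-hand side of \eqref{eq:virial}. It is bounded on $W^{1,2}$ by (A1) and
(A3). Gronwall's inequality then shows that $U_s$ preserves $W^{1,2}$. For
$q=q_1$ the result $q_2$ is bounded on $W^{1,2}$ by (A4).

Finally, (A1) and (A3) give
\[
  q_1(w)\geq2C_0^{-1}q_0(w)-\int m\cdot\bigl(|\nabla w|^2+|w|^2\bigr)
\]
for a continuous function $m\geq0$ tending to zero at infinity. Let
$I\subset(0,\infty)$ be a compact interval. On the range of $1_I(H)$ the first
term is at least $2C_0^{-1}\min I\cdot\|w\|_{L^2}^2$. The second term defines a
compact operator by Rellich's lemma, because $1_I(H)$ maps $L^2$ boundedly to
$W^{1,2}\cap W^{2,2}_{\mathrm{loc}}$. Thus Mourre's theorem applies to every
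such $I$. Together with Step~2, this shows that $H$ is purely absolutely
continuous on $(0,\infty)$.
\end{proof}

\end{document}
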